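\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dd}{{\rm d}}
\newcommand{\Supp}{{\rm Supp}}

\begin{document}

\title[The noncompact Llarull theorem in odd dimensions]{A short proof of the noncompact Llarull theorem in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a connected complete noncompact spin Riemannian manifold of odd dimension $n\geq 3$, carrying an area decreasing map $f:M\to S^n(1)$ that has nonzero degree and is locally constant near infinity. Li, Su, Wang and Zhang proved that if the scalar curvature is at least $n(n-1)$ on the support of $\dd f$, then it is negative somewhere. We derive this from the Atiyah--Singer theorem on a closed manifold, the Lichnerowicz formula and a Poincar\'e inequality. No spectral flow, $\eta$-invariant, boundary value problem or noncompact index theory is needed.
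\end{abstract}

\maketitle

\section{Introduction}

Since the work of Lichnerowicz \cite{L63}, the index of the Dirac operator has been a main source of restrictions on scalar curvature. One sharp restriction is due to Llarull \cite{Ll}: if a closed connected spin manifold of dimension $n\geq 3$ has scalar curvature at least $n(n-1)$, then its only area decreasing maps of nonzero degree to the unit sphere $S^n(1)$ are isometries. Here $f$ is called area decreasing if $|f^*\alpha|\leq|\alpha|$ for all two-forms $\alpha$, that is, if the operator norm $|{\wedge^2}\dd f|$ is at most $1$ everywhere.

A question of Gromov on the noncompact case (cf.\ \cite{G23}) was settled by Zhang \cite{Z20} in even dimensions. In odd dimensions Zhang multiplied by a long circle, and needed a strict curvature inequality to absorb the resulting error. Li, Su, Wang and Zhang removed the strictness. Our aim is to give a short proof of their result.

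\begin{thm}[{\cite[Theorem 1.1]{LSWZ}}]\label{main}
Let $(M,g^{TM})$ be a connected, oriented, complete and noncompact spin Riemannian manifold of odd dimension $n\geq3$, with scalar curvature $k^{TM}$. Assume that a smooth area decreasing map $f:M\to S^n(1)$ is locally constant outside a compact set, has nonzero degree, and satisfies
\begin{equation}\label{hyp}
k^{TM}\geq n(n-1)\quad\text{on }\Supp(\dd f).
\end{equation}
Then $\inf(k^{TM})<0$.
\end{thm}

The proof in \cite{LSWZ} builds on the spectral flow method of \cite{LSW}. It tunes three parameters to make a path of deformed Dirac operators invertible, and then computes the variation of their $\eta$-invariants by local index techniques. Shi \cite{Shi} found a second proof, based on a splitting formula for the spectral flow and on Callias operators with boundary conditions. Liu \cite{Liu} uses Shi's framework as well. These two papers also obtain quantitative bounds for $\inf(k^{TM})$, which we do not pursue.

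We return to the product with a circle, and use one operator depending on one parameter $\varepsilon$. Fix a large compact domain $K\subset M$. Double a much larger domain and multiply by a circle of length $\varepsilon^{-2}$. On this closed manifold, the index theorem gives a section $s$ of norm one in the kernel of a deformed Dirac operator $D+\varepsilon V$. Let $\mu$ be the integral of $|s|^2$ over $K\times S^1$. One integration by parts gives $\mu\geq\varepsilon/C$. If $k^{TM}\geq0$, the Lichnerowicz formula and a Poincar\'e inequality on $K$ give $\mu\leq C\varepsilon^2$. These bounds are incompatible for small $\varepsilon$.

The ingredients are known. The long circle and the curvature estimate are Llarull's \cite{Ll}, the doubling comes from Gromov--Lawson \cite{GL83}, and the deformation $\varepsilon V$ is Zhang's \cite{Z20}. Joining the values of $f$ at infinity by curves is a device from \cite{SWZ,CZ}, used also in \cite{LSWZ}. Wang and Xie \cite[Section 3]{WX} used a Poincar\'e inequality to control the error caused by the circle in Llarull's theorem for closed manifolds. What we add is the comparison of the two bounds for $\mu$, which deals at once with the noncompactness and with the lack of strictness in \eqref{hyp}.

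Section 2 collects what we need about spheres. The closed manifold and the operator are defined in Section 3. Section 4 contains the two bounds for $\mu$, and Section 5 concludes the proof.

\section{Spinors on the sphere and a suspension map}

Write $S^m=S^m(1)$ and $S^1=\mathbb R/\mathbb Z$. As $n+1$ is even, the spinor bundle $E=E_+\oplus E_-$ of $S^{n+1}$ is $\mathbb Z_2$-graded. Let $\widetilde c$ denote its Clifford action. Its curvature is $R^E(a,b)=\frac14(\widetilde c(b)\widetilde c(a)-\widetilde c(a)\widetilde c(b))$, so in operator norm
\begin{equation}\label{curv}
|R^E(a,b)|=\tfrac12|a\wedge b|.
\end{equation}
The class ${\rm ch}(E_+)-{\rm ch}(E_-)$ is, up to sign, the Euler class of $S^{n+1}$ (cf.\ \cite[Proposition III.11.24]{LM}). Thus it lies in top degree and
\begin{equation}\label{ch}
\int_{S^{n+1}}\bigl({\rm ch}(E_+)-{\rm ch}(E_-)\bigr)=\pm2.
\end{equation}

Fix a point $p$ on the equator $S^n\subset S^{n+1}$.

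\begin{lemma}\label{susp}
There is a smooth map $h:S^n\times S^1\to S^{n+1}$ of degree $\pm1$ such that each $h(\cdot,t)$ is $1$-Lipschitz and sends $p$ to $p$.
\end{lemma}

\begin{proof}
Let $e\in S^{n+1}$ be a pole, and let $A_\theta$ be the rotation of $\mathbb R^{n+2}$ by the angle $\theta$ in the plane spanned by $p$ and $e$. Choose a smooth nondecreasing function $\theta=\theta(t)$ on $[0,1]$, equal to $-\pi/2$ near $0$ and to $\pi/2$ near $1$, with $\theta(\frac12)=0$ and $\theta'(\frac12)>0$. Put
\[
h(x,t)=p+(\cos\theta)\,A_\theta(x-p).
\]
Then $|h|^2=1+\cos^2\theta\,(2\langle p,x-p\rangle+|x-p|^2)=1$, and $h=p$ for $t$ near $0$ or $1$. So $h$ is a smooth map $S^n\times S^1\to S^{n+1}$. Each $h(\cdot,t)$ fixes $p$ and multiplies lengths by $\cos\theta$. The only preimage of $-p$ is $(-p,\frac12)$. There $\dd h$ is the identity on $T_{-p}S^n$ and sends $\partial_t$ to a nonzero multiple of $e$. Hence $\deg(h)=\pm1$.
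\end{proof}

\section{The doubled manifold and the deformed Dirac operator}

From now on $M$ and $f$ are as in Theorem \ref{main}. A \emph{domain} is a compact connected submanifold of $M$ of codimension zero with smooth boundary.

\subsection{Construction of a closed manifold by doubling}

We first make the map constant near infinity. Take a domain $K_0$ whose interior $K_0^\circ$ contains $\Supp(\dd f)$. Then $M\setminus K_0^\circ$ has finitely many components $Y_j$, and $f$ has a constant value $p_j$ on $Y_j$. Choose smooth curves $\xi_j:[0,1]\to S^n$ from $p$ to $p_j$, and a compactly supported smooth function $\psi:M\to[0,1]$ equal to $1$ near $K_0$. Define a smooth map $\widehat f$ by $\widehat f=f$ on $K_0$ and $\widehat f=\xi_j\circ\psi$ on $Y_j$. Since $\dd\widehat f$ has rank at most one on each $Y_j$,
\begin{equation}\label{fhat}
|{\wedge^2}\dd\widehat f\,|=|{\wedge^2}\dd f|\ \text{ on }M,\qquad \deg(\widehat f\,)=\deg(f).
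\end{equation}
Fix a domain $K$ whose interior contains $\Supp(\psi)$. Then $\widehat f=p$ outside $K$. These choices are made once and for all. The constants $C,C_0,C_1,C_2$ below do not depend on the parameter $\varepsilon$ that we now introduce.

Let $0<\varepsilon\leq1$. Since $M$ is complete, there is a compactly supported smooth function $\chi:M\to[0,1]$ with
\begin{equation}\label{chi}
\chi=1\ \text{ on }K,\qquad|\dd\chi|\leq\varepsilon.
\end{equation}
Let $N$ be a domain whose interior contains $\Supp(\chi)$. Its double $X$ is a closed spin manifold. Give $X$ any metric $g^{TX}$ that agrees with $g^{TM}$ near $\Supp(\chi)$, and extend $\widehat f$ and $\chi$ from $N$ to $X$ by the constants $p$ and $0$. Set
\[
Z=X\times S^1,\qquad g^{TZ}=g^{TX}\oplus\varepsilon^{-4}\dd t^2,\qquad F(x,t)=h(\widehat f(x),t).
\]
The map $F:Z\to S^{n+1}$ has degree $\pm\deg(f)$, and equals $p$ outside $K\times S^1$.

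Let $e_1,\dots,e_n$ be a local orthonormal frame of $TX$, and let $e_{n+1}=\varepsilon^2\partial_t$. The metric on $K$ does not depend on $\varepsilon$. So Lemma \ref{susp} and \eqref{fhat} give, on $N\times S^1$ and for $i,j\leq n$,
\begin{equation}\label{dF}
|F_*e_i|\leq C,\qquad|F_*e_{n+1}|\leq C\varepsilon^2,\qquad|F_*e_i\wedge F_*e_j|\leq|{\wedge^2}\dd f|.
\end{equation}

\subsection{A deformed twisted Dirac operator}

Let $S(TZ)$ be the spinor bundle of $Z$, with Clifford action $c$ and grading operator $\tau$. Give $S(TZ)\otimes F^*E$ the tensor product grading, metric and connection $\nabla$. The twisted Dirac operator $D=\sum_{i=1}^{n+1}c(e_i)\nabla_{e_i}$ is odd and formally self-adjoint.

Fix, independently of $\varepsilon$, a smooth vector field $v$ on $S^{n+1}$ with $|v|\leq1$ and $|v(p)|=1$. Following \cite{Z20}, set
\[
V=\tau\otimes\sqrt{-1}\,F^*\widetilde c(v),\qquad D_\varepsilon=D+\varepsilon V.
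\]
The endomorphism $V$ is odd and self-adjoint, and $V^2=|v|^2\circ F$. It anticommutes with each $c(e_i)$, so
\[
DV+VD=\sum_{i=1}^{n+1}c(e_i)\tau\otimes\sqrt{-1}\,\widetilde c\bigl(\nabla^{TS^{n+1}}_{F_*e_i}v\bigr)
\]
has order zero. By \eqref{dF}, and because $F=p$ outside $K\times S^1$, we obtain
\begin{equation}\label{V}
\begin{aligned}
|V|&\leq1,&\quad |DV+VD|&\leq C_1&\quad&\text{on }Z,\\
V^2&=1,& DV+VD&=0&&\text{outside }K\times S^1.
\end{aligned}
\end{equation}

\section{The invertibility of the deformed Dirac operator}

Throughout this section we assume that $k^{TM}\geq0$ on $M$. The continuous function
\[
W=\tfrac14\bigl(k^{TM}-n(n-1)|{\wedge^2}\dd f|\bigr)
\]
is then nonnegative on $M$, by \eqref{hyp} and the area decreasing property.

\begin{lemma}\label{poincare}
There is $C_0>0$ such that every $u\in H^1(K)$ satisfies
\[
\int_Ku^2\leq C_0\int_K\bigl(|\dd u|^2+Wu^2\bigr).
\]
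\end{lemma}

\begin{proof}
The set $\Supp(\dd f)\subset K^\circ$ is compact and nonempty, while $M$ is connected and noncompact. So this set has a boundary point. There $\dd f=0$ by continuity, and $W>0$ by \eqref{hyp}. Hence $\int_KW>0$.

If the lemma failed, there would be functions $u_j$ with $\int_Ku_j^2=1$ and $\int_K(|\dd u_j|^2+Wu_j^2)\to0$. By Rellich's theorem and the connectedness of $K$, a subsequence would converge in $L^2(K)$ to a nonzero constant. This would force $\int_KW=0$.
\end{proof}

\begin{prop}\label{inv}
If $\varepsilon$ is small enough, then $\ker(D_\varepsilon)=0$.
\end{prop}

\begin{proof}
Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$-norm and inner product on $Z$. Suppose that $Ds=-\varepsilon Vs$ and $\|s\|=1$. Then $s$ is smooth by ellipticity. Put
\[
\mu=\int_{K\times S^1}|s|^2.
\]

\emph{Lower bound for $\mu$.} Since $D$ and $V$ are self-adjoint, \eqref{V} gives
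\[
2\varepsilon(1-\mu)\leq2\varepsilon\|Vs\|^2=-\langle(DV+VD)s,s\rangle\leq C_1\mu.
\]
As $\varepsilon\leq1$, it follows that
\begin{equation}\label{lower}
2\varepsilon\leq(C_1+2)\mu.
\end{equation}

\emph{Upper bound for $\mu$.} The Lichnerowicz formula \cite[Theorem II.8.17]{LM} reads
\[
D^2=\nabla^*\nabla+\frac{k^{TZ}}4+\sum_{1\leq i<j\leq n+1}c(e_i)c(e_j)\otimes R^E(F_*e_i,F_*e_j).
\]
On $\Supp(\chi)\times S^1$ we have $k^{TZ}=k^{TM}$. There, by \eqref{curv} and \eqref{dF}, the sum has norm at most $\frac14n(n-1)|{\wedge^2}\dd f|+C_2\varepsilon^2$. Moreover $D(\chi s)=c(\dd\chi)s-\varepsilon\chi Vs$, so $\|D(\chi s)\|\leq2\varepsilon$ by \eqref{chi} and \eqref{V}. Since $W\geq0$, and $\chi=1$ on $K$, we get
\begin{align*}
4\varepsilon^2\geq\|D(\chi s)\|^2
&\geq\int_{N\times S^1}\bigl(|\nabla(\chi s)|^2+W|\chi s|^2\bigr)-C_2\varepsilon^2\\
&\geq\int_{K\times S^1}\bigl(|\nabla s|^2+W|s|^2\bigr)-C_2\varepsilon^2.
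\end{align*}
Apply Lemma \ref{poincare} to $u=|s|$ on each slice $K\times\{t\}$, use Kato's inequality $|\dd|s||\leq|\nabla s|$, and integrate over the circle. This shows that the last integral is at least $\mu/C_0$. Therefore
\begin{equation}\label{upper}
\mu\leq C_0(C_2+4)\varepsilon^2.
\end{equation}

Together, \eqref{lower} and \eqref{upper} give $2\leq C_0(C_1+2)(C_2+4)\varepsilon$, which is false for small $\varepsilon$.
\end{proof}

\section{A proof of Theorem \ref{main}}

Let $D_{\varepsilon,+}$ be the restriction of $D_\varepsilon$ to even sections. Since $Z$ is closed, the zeroth order term $\varepsilon V$ does not affect its index. The Atiyah--Singer theorem \cite[Theorem III.13.10]{LM} and \eqref{ch} give
\[
{\rm ind}(D_{\varepsilon,+})=\int_Z\widehat A(TZ)\,F^*\bigl({\rm ch}(E_+)-{\rm ch}(E_-)\bigr)=\pm2\deg(f)\neq0.
\]
Only the constant term of $\widehat A(TZ)$ contributes here, because the other factor lies in top degree. Thus $\ker(D_\varepsilon)\neq0$ for every $\varepsilon\in(0,1]$. If $k^{TM}$ were nonnegative, this would contradict Proposition \ref{inv}. Hence $\inf(k^{TM})<0$. \qed

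\begin{rem}
For even $n$, take $Z=X$ and $F=\widehat f$, and let $E$ and $v$ live on $S^n$. The same argument, without the circle, then proves Zhang's theorem \cite[Theorem 2.1]{Z20}.
\end{rem}

\end{document}
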